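\documentclass[10pt]{article}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm,times}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tC}{\tilde C}
\newcommand{\tT}{\tilde T}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{On the unirationality of the universal abelian fourfold\\ and of its theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field with $\mathrm{char}\,k\neq 2$. Two natural families lie over the moduli space $\mathcal A_g$ of $g$-dimensional principally polarized abelian varieties (p.p.a.v.) over $k$:
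$$
\mathcal X_g\to\mathcal A_g\qquad\text{and}\qquad \mathcal T_g\to\mathcal A_g .
$$
The \emph{universal p.p.a.v.} $\mathcal X_g$ parametrizes p.p.a.v.'s with a marked point. The \emph{universal theta divisor} $\mathcal T_g$ parametrizes triples $(A,\Theta,x)$ with $x\in\Theta$, up to isomorphisms and translations. As in [FV], these families are universal in the sense of stacks, and we use the same symbols for their coarse spaces.

Over $\mathbf C$ they can be unirational only for $g\le5$, because $\mathcal A_g$ has non-negative Kodaira dimension for $g\geq 6$ ([T], [M3], [DSS]). Farkas and Verra proved that $\mathcal X_5$ is unirational [FV]. In dimension 4, the unirationality of $\mathcal A_4$ is due to Clemens [C]. That of the Prym moduli space $\mathcal R_5$, which dominates $\mathcal A_4$, was proved in [ILS] and [V]; see also [LS]. The purpose of this note is to give a short proof of the following result, obtained by Verra [V] in characteristic $\neq2,3$.

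\begin{maintheorem}
(1) $\mathcal X_4$ is unirational. \quad (2) $\mathcal T_4$ is unirational.
\end{maintheorem}

The only earlier proof we know is the one in [V]. It parametrizes divisors of degree 8 on Prym curves by a tower of families of $0$-cycles, conics, K3 surfaces with a Nikulin involution and pencils on curves of genus 7. It then proves dominance by means of the existence, smoothness and connectedness theorems of Prym--Brill--Noether theory. We need neither the tower nor these theorems.

Here is the argument. We fix a symmetric determinantal cubic threefold $T\subset\PP^4$ and its double cover $\tT\subset\PP^2\times\PP^2$. The ways of writing the equation of $T$ as
$$
z_1Q_1+z_2Q_2+z_3Q_3,
$$
with suitable fixed linear forms $z_i$, form an affine space. In general the quadrics $Q_i$ cut out a curve $C\subset T$ of genus 5, whose inverse image $\tC\subset\tT$ is an \'etale double cover, with involution $\iota$. A dimension count shows that this cover has general moduli. Passing through a given point of $\tT$ is a linear condition on the $Q_i$, so we may choose the points first and the curve afterwards. Four general points give a general point $\OO_{\tC}(\sum(\iota x_i-x_i))$ of the Prym variety. Three points \emph{whose first projections are collinear} give a general point
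$$
\OO_{\tC}(1,0)\otimes\OO_{\tC}\Big(\sum_{i=1}^3(\iota x_i-x_i)\Big)
$$
of its theta divisor. The last assertion holds because a curve and a hypersurface in $|\omega_C|=\PP^4$ must meet.

Several ideas are borrowed. The model $\tC\subset\tT$, $C\subset T$ comes from [V], and an intersection argument of the kind just mentioned is applied to an auxiliary curve in [V, Lemma 6.8]. Combining linear conditions at marked points with the Abel--Prym map is the method of [FV] in genus 6. The bundle $\mathcal E$ of section 3 is the familiar rank two bundle attached to a line on a cubic threefold (cf.\ [AC]), and the use of decomposable tensors in Proposition \ref{cover} goes back to [M2]. What we add is the linear parametrization of the curves in $T$ and the description of the theta divisor by collinear triples. No result of [V] or [FV] is used.

\section{Preliminaries on Prym varieties}

Let $\pi:\tC\to C$ be a connected \'etale double cover of a smooth curve of genus 5. Let $\iota$ be its involution, and write $\pi_*\OO_{\tC}=\OO_C\oplus\eta$. The Prym variety is the abelian fourfold
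$$
P=(\iota^*-1)\Pic^0(\tC).
$$
Its cotangent space is the space $H^0(\omega_{\tC})^-$ of anti-invariant forms. We use three classical facts, valid in characteristic $\ne2$.

\textbf{(A)} ([M1], [M2]) The fibre over $\omega_C$ of the norm map $\Nm:\Pic^8(\tC)\to\Pic^8(C)$ consists of two translates $P^+$ and $P^-$ of $P$, on which $h^0$ is respectively even and odd. For each $x\in\tC$ they are exchanged by $M\mapsto M(\iota x-x)$. The set
$$
\Xi=\{M\in P^+ : h^0(M)>0\}
$$
is a theta divisor for the principal polarization of $P$.

\textbf{(B)} ([B, \S6]) The moduli space $\mathcal R_5$ of such covers is irreducible of dimension 12, and the Prym map $\mathcal R_5\to\mathcal A_4$ is dominant.

\textbf{(C)} ([W, \S1]) Let $W^2(\pi)=\{L\in P^-:h^0(L)\geq3\}$. At a point $L$ with $h^0(L)=3$, the tangent space to $W^2(\pi)$ is orthogonal to the image of the Prym--Petri map
$$
\mu_L:\textstyle\bigwedge^2H^0(L)\to H^0(\omega_{\tC})^-,\qquad s\wedge s'\mapsto s\cdot\iota^*s'-s'\cdot\iota^*s .
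$$
Since $\iota^*L\cong\omega_{\tC}\otimes L^{-1}$, this is just the usual condition for the sections of $L$ to extend to a first order deformation.

We also recall why four points suffice to fill up $P$.

\begin{lemma}\label{abel}
Let $\Sigma_n=\{\OO_{\tC}(\sum_{i=1}^n(\iota x_i-x_i)):x_i\in\tC\}$ and let $L\in P^-$. Then $\Sigma_4=P$, $L\otimes\Sigma_4=P^-$ and $L\otimes\Sigma_5=P^+$.
\end{lemma}

\begin{proof}
The differences of points of $\Sigma_1$ generate $P$, so $\Sigma_n$ is an irreducible closed subset of a translate of $P$. If $\dim\Sigma_{n+1}=\dim\Sigma_n$, then $\Sigma_n+w=\Sigma_{n+1}$ for all $w\in\Sigma_1$, and $\Sigma_n$ is stable under $P$. Hence $\dim\Sigma_n$ increases until it reaches 4. We conclude by (A) and the fact that $0\in\Sigma_4$.
\end{proof}

\section{A cubic threefold and some nets of quadrics}

Let $\PP^5$ be the space of symmetric $3\times3$ matrices, and consider
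$$
\pi:\PP^2\times\PP^2\to\PP^5,\qquad \pi(p,q)=p\,q^\top+q\,p^\top .
$$
The image of $\pi$ is the cubic $\{\det=0\}$. Over the matrices of rank two, $\pi$ is an \'etale double cover with involution $\iota(p,q)=(q,p)$. The diagonal maps onto the matrices of rank one. Let $\PP^4\subset\PP^5$ be the hyperplane of matrices
$$
m=\begin{pmatrix}z_1&z_2&u\\ z_2&z_3&v\\ u&v&z_2\end{pmatrix},
$$
and let $T\subset\PP^4$ be the cubic defined by $F=-\det m$. Its inverse image is
$$
\tT=\{(p,q):p_1q_2+p_2q_1=2p_3q_3\}.
$$
This bilinear equation has rank three, so the first projection makes $\tT$ a $\PP^1$-bundle over $\PP^2$. The diagonal meets $\tT$ in the smooth conic $K=\{p_1p_2=p_3^2\}$. Outside the curve $R=\pi(K)$, the cover $\tT\to T$ is \'etale and $T$ is smooth.

Expanding the determinant gives
$$
F=z\cdot Q_0,\qquad z=(z_1,z_2,z_3),\qquad Q_0=(v^2,\ z_2^2-z_1z_3-2uv,\ u^2).
$$
Thus $T$ contains the line $\ell=\{z=0\}$. It consists of the points $\pi(e,(u:v:0))$, where $e=(0:0:1)\notin K$.

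\begin{definition}
$\mathbb A\cong k^{15}$ is the space of triples $a=(a_1,a_2,a_3)$ of linear forms on $\PP^4$. Writing $\times$ for the cross product, we set
$$
Q_a=Q_0+z\times a,\qquad C_a=\{Q_a=0\}\subset\PP^4,\qquad \tC_a=\pi^{-1}(C_a).
$$
\end{definition}

Since $z\cdot Q_a=F$, the scheme $C_a$ lies in $T$. It misses $\ell$, where $Q_a=(v^2,-2uv,u^2)$. So $C_a$ is the zero scheme of $Q_a$, viewed as a section of the rank two bundle
$$
\mathcal E=\ker\big(z\,\cdot:\OO(2)^3\to\OO(3)\big)\qquad\text{on } T-\ell .
$$

\begin{lemma}\label{interp}
Let $\xi\subset T-\ell$ be either a set of linearly independent points or the first infinitesimal neighbourhood of a point. Then the affine map $\mathbb A\to H^0(\mathcal E|_\xi)$, $a\mapsto Q_a|_\xi$, is surjective.
\end{lemma}

\begin{proof}
In both cases the linear forms surject onto $H^0(\OO_\xi(1))$. Moreover the cross product with $z$ maps $\OO(1)^3$ onto $\mathcal E$, because $z$ has no zeros on $T-\ell$.
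\end{proof}

\begin{proposition}\label{smooth}
The open set $\mathbb U\subset\mathbb A$ where $C_a$ is a smooth curve disjoint from $R$ is not empty.
\end{proposition}

\begin{proof}
By Lemma \ref{interp}, the vanishing of $Q_a$ at a given point is a condition of codimension 2 on $a$. So a general $C_a$ misses the curve $R$. By the same lemma, vanishing at a given point of $T-(R\cup\ell)$ with a differential of rank $\le1$ has codimension $2+2>\dim T$. So a general $C_a$ is smooth of dimension one. It is not empty, being an intersection of three quadrics in $\PP^4$.
\end{proof}

For $a\in\mathbb U$ the complete intersection $C_a$ is a connected canonical curve of genus 5. It is cut out by quadrics, so it has no trisecant lines and no pencils of degree $\leq3$. By Clifford's theorem,
\begin{equation}\label{cliff}
h^0(N)\le2\quad\text{for every line bundle $N$ of degree $\le4$ on } C_a .
\end{equation}

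\begin{lemma}\label{fibre}
Fix $a\in\mathbb U$. The set of $b\in\mathbb U$ such that $\tC_b=(g\times g)(\tC_a)$ for some $g\in PGL(3)$ has dimension at most 2.
\end{lemma}

\begin{proof}
Lift $g$ to $GL(3)$ and let it act by $m\mapsto gmg^\top$. It carries $C_a$ to $C_b$, so it preserves their span $\PP^4$ and hence the conic $K$. We have $g^*F=cF$ and $g^*Q_b=hQ_a$, for some $c\in k^*$ and $h\in GL(3)$. Therefore
$$
c\,z\cdot Q_a=g^*(z\cdot Q_b)=(h^\top g^*z)\cdot Q_a .
$$
A regular sequence of quadrics has no linear syzygies, so $cz=h^\top g^*z$. Thus $g$ preserves $\ell$, and so it fixes $e$. The subgroup of $PGL(3)$ preserving $K$ and $e$ has dimension one: it is the stabilizer in $\mathrm{Aut}\,K$ of the two points whose tangents pass through $e$.

It remains to see that each curve comes from a one-dimensional set of parameters. If $C_b=C_{b'}$, the same computation with $g=1$ gives $h=1$. Then $z\times(b-b')=0$, that is, $b-b'\in kz$.
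\end{proof}

\section{The family of covers $\tC_a\to C_a$}

For $a\in\mathbb U$ we have an \'etale double cover and a line bundle
$$
\pi_a:\tC_a\to C_a,\qquad L_a=\OO_{\tC_a}(1,0).
$$
Let $V=H^0(\OO_{\PP^2}(1))$. Its elements give sections of $L_a$ through the first projection.

\begin{proposition}\label{cover}
For every $a\in\mathbb U$:

(1) $\tC_a$ is connected and $\Nm L_a=\omega_{C_a}$;

(2) $H^0(L_a)=V$, so that $L_a\in W^2(\pi_a)\subset P^-$;

(3) $W^2(\pi_a)$ has dimension at most one at $L_a$.
\end{proposition}

\begin{proof}
We drop the index $a$. Let $s,s'\in V$ be non-zero. The bilinear form $s(p)s'(q)+s'(p)s(q)$ is the pull-back of a linear form on $\PP^5$. It has rank one or two, so it is not a multiple of the equation of $\tT$. Since $C$ spans $\PP^4$, we get
\begin{equation}\label{nonzero}
s\cdot\iota^*s'+s'\cdot\iota^*s\neq0\quad\text{in }H^0(\tC,L\otimes\iota^*L).
\end{equation}

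(1) Take $s'=s$. By (\ref{nonzero}), $s$ vanishes on no component of $\tC$, and its divisor $D$ satisfies $D+\iota D=\pi^*H$ for a hyperplane section $H$ of $C$. Hence $\pi_*D=H$, so $\Nm L=\omega_C$ and $\deg L=8$. If $\tC$ were two copies of $C$, then $L$ would have degree $\le4$ and three independent sections on one of them, against (\ref{cliff}).

(2) We claim that $\ker\mu_L$ contains no non-zero decomposable tensor $s\wedge s'$, with $s,s'\in H^0(L)$. Otherwise $s/s'$ is $\iota$-invariant, so it comes from a non-constant function of degree $\le4$ on $C$. This degree must be 4. Hence $s$ and $s'$ have no common zero, and $L=\pi^*N$ with $\deg N=4$. Consider the decomposition into eigenspaces
$$
H^0(L)=H^0(N)\oplus H^0(N\otimes\eta).
$$
By (\ref{cliff}) both summands have dimension $\le2$. So the three-dimensional space $V$ contains a non-zero element $s_+$ of the first and a non-zero element $s_-$ of the second. The function $s_+/s_-$ is anti-invariant, which contradicts (\ref{nonzero}) and proves the claim.

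Let $r=h^0(L)\geq3$. The cone of decomposable tensors has dimension $2r-3$, and $\ker\mu_L$ has codimension at most 4. The claim gives $2r-3\le4$, so $r=3$.

(3) Every element of $\bigwedge^2V$ is decomposable, so $\mu_L$ is injective. By (C) the tangent space to $W^2(\pi)$ at $L$ has dimension at most $4-3=1$.
\end{proof}

We obtain a morphism $\rho:\mathbb U\to\mathcal R_5$, sending $a$ to the moduli point of $\pi_a$.

\begin{definition}
Let $\pi:\tC\to C$ be a cover in $\rho(\mathbb U)$. Then $\Gamma(\pi)\subset W^2(\pi)$ is the set of line bundles $\phi^*L_a$, where $a\in\mathbb U$ and $\phi:\tC\to\tC_a$ is an isomorphism commuting with the involutions.
\end{definition}

The pairs $(a,\phi)$ form a scheme $I$, finite and surjective over $\rho^{-1}(\pi)$. As the image of $I$, the set $\Gamma(\pi)$ is constructible. It is stable under $\iota^*$, since $\phi$ can be replaced by $\phi\circ\iota$.

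\begin{proposition}\label{dom}
The map $\rho$ is dominant, and $\dim\Gamma(\pi)=1$ for every $\pi\in\rho(\mathbb U)$.
\end{proposition}

\begin{proof}
Suppose that $(a,\phi),(b,\psi)\in I$ give the same line bundle. By Proposition \ref{cover}(2), the first projections of $\tC_a$ and $\tC_b$ are defined by complete linear systems. So $\psi\phi^{-1}$ acts on the first coordinate by some $g\in PGL(3)$. Since it commutes with $\iota$, it is the restriction of $g\times g$. By Lemma \ref{fibre} the fibres of $I\to\Gamma(\pi)$ therefore have dimension $\le2$. Together with Proposition \ref{cover}(3), this gives
$$
3=\dim\mathbb U-\dim\mathcal R_5\ \le\ \dim\rho^{-1}(\pi)\ \le\ 2+\dim\Gamma(\pi)\ \le\ 3 .
$$
Equality holds throughout. In particular $\rho(\mathbb U)$ has dimension 12, so it is dense by (B).
\end{proof}

We now show that the theta divisor is reached from $\Gamma(\pi)$ by replacing three points of a divisor with their conjugates.

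\begin{proposition}\label{theta}
Let $\pi\in\rho(\mathbb U)$, and let $S\subset\mathrm{Sym}^8\tC$ be the set of divisors $D$ such that $\OO_{\tC}(D)\in\Gamma(\pi)$ and $\pi_*D$ is reduced. Outside a closed subset of dimension $\le2$, every point of the threefold $\Xi$ has the form
$$
\OO_{\tC}(D-E+\iota E),\qquad\text{with }\ D\in S,\quad 0\le E\le D,\quad \deg E=3 .
$$
\end{proposition}

\begin{proof}
We first check that $\pi_*D$ is reduced for a general $D\in|L_a|$. The degree of the first projection of $\tC_a$ onto its image divides 8. So this projection is separable, and a general line cuts a reduced divisor. This divisor contains no pair $x+\iota x$: if $x=(p,q)\in\tC_a$ then $p\ne q$, and the lines $\overline{pq}$ form a family of dimension $\le 1$. By Proposition \ref{dom}, it follows that $S$ is a constructible set of dimension $1+2=3$. It is stable under $\iota$.

The map $\pi_*:\mathrm{Sym}^8\tC\to\mathrm{Sym}^8C$ is finite. Hence the image $\pi_*\overline S$ of the closure of $S$ contains a hypersurface of $|\omega_C|=\PP^4$. Let $M\in\Xi$. Then $h^0(M)\ge2$, so $\pi_*|M|$ contains a complete curve in $|\omega_C|$. The curve meets the hypersurface, which gives
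$$
D'\in|M|\quad\text{and}\quad D\in\overline S\quad\text{with}\quad\pi_*D'=\pi_*D .
$$
We have $\dim(\overline S-S)\le2$, and each $D$ allows only finitely many $D'$. After discarding a subset of $\Xi$ of dimension $\le2$, we may thus assume that $D\in S$.

Now $D$ and $D'$ lift the same eight distinct points of $C$. So $D'=D-E+\iota E$ for some $0\le E\le D$, and $\deg E$ is odd by (A). The pair $(\iota D,\iota(D-E))$ yields the same $D'$ as $(D,E)$, so we may assume that $\deg E$ is 1 or 3. If $\deg E=1$, then $M=L(\iota x-x)$ with $(L,x)\in\Gamma(\pi)\times\tC$. These points again form a set of dimension $\le2$.
\end{proof}

\section{Marked curves and unirationality}

\begin{definition}
Let $Y$ be a variety with a morphism $(x_1,\dots,x_n):Y\to\tT^n$. Then $\mathbb M(Y)$ is the set of pairs $(a,y)\in\mathbb U\times Y$ such that the points $x_i(y)$ lie on $\tC_a$ and their images in $\PP^4$ are linearly independent.
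\end{definition}

\begin{lemma}\label{rat}
If $Y$ is rational and $\mathbb M(Y)$ is not empty, then $\mathbb M(Y)$ is an irreducible rational variety.
\end{lemma}

\begin{proof}
Let $Y^0\subset Y$ be the open set where the points $t_i=\pi(x_i)$ are linearly independent and not on $\ell$. The condition $x_i\in\tC_a$ reads $Q_a(t_i)=0$. By Lemma \ref{interp}, evaluation of $Q_a$ is a surjective affine map of bundles $\mathbb A\times Y^0\to\bigoplus t_i^*\mathcal E$. The inverse image of the zero section is therefore a Zariski locally trivial bundle of affine spaces over $Y^0$. It contains $\mathbb M(Y)$ as the open subset where $a\in\mathbb U$.
\end{proof}

Let $\mathcal P$, $\mathcal P^+$, $\mathcal P^-$ and $\mathbf\Xi$ be the moduli spaces of pairs $(\pi,M)$, where $\pi\in\mathcal R_5$ and $M$ is a point of $P$, $P^+$, $P^-$ and $\Xi$ respectively.

\begin{theorem}
The spaces $\mathcal P$, $\mathcal P^+$, $\mathcal P^-$ and $\mathbf\Xi$ are unirational. Consequently $\mathcal X_4$ and $\mathcal T_4$ are unirational.
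\end{theorem}

\begin{proof}
The four families are flat over the stack of covers, and $\rho$ is dominant. So a morphism to one of these spaces is dominant as soon as its image is dense in the fibre over each point of $\rho(\mathbb U)$.

(1) Take $Y=\tT^n$ with $n=4$ or $5$. Since $C_a$ spans $\PP^4$, the fibre of $\mathbb M(Y)$ over any $a\in\mathbb U$ is a dense open subset of $\tC_a^{\,n}$. In particular $\mathbb M(Y)$ is rational, by Lemma \ref{rat}. Put $\delta=\sum_{i=1}^n(\iota x_i-x_i)$. By Lemma \ref{abel}, the pair $(\pi_a,\OO(\delta))$ defines a dominant morphism $\mathbb M(\tT^4)\to\mathcal P$. By the same lemma, the pair $(\pi_a,L_a(\delta))$ defines dominant morphisms $\mathbb M(\tT^4)\to\mathcal P^-$ and $\mathbb M(\tT^5)\to\mathcal P^+$.

(2) Take
$$
Y=\{(\lambda,x_1,x_2,x_3)\in\PP^{2*}\times\tT^3:\ \text{the first projection of each $x_i$ lies on the line }\lambda\}.
$$
Choosing $\lambda$, then three points of $\lambda$, then a point of $\tT$ over each of them, we see that $Y$ is a tower of projective bundles over $\PP^{2*}$. So $Y$ is rational.

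At a point of $\mathbb M(Y)$, let $D\in|L_a|$ be the divisor cut by $\lambda$ and let $E=x_1+x_2+x_3$. The $x_i$ are distinct, so $E\le D$ and $L_a(\iota E-E)$ is effective. By (A) it lies in $P^+$, hence in $\Xi$. This defines a morphism
$$
\mathbb M(Y)\to\mathbf\Xi,\qquad (a,\lambda,x_1,x_2,x_3)\mapsto\big(\pi_a,\,L_a(\iota E-E)\big).
$$
Its image contains every point $\OO_{\tC}(D-E+\iota E)$ described in Proposition \ref{theta}. Indeed, by the definition of $\Gamma(\pi)$ we can identify $(\pi,\OO_{\tC}(D))$ with some $(\pi_a,L_a)$. Then $D$ is cut by a line, by Proposition \ref{cover}(2). The three points of $\pi_*E$ are distinct, and they are linearly independent because $C_a$ has no trisecants. Thus $\mathbb M(Y)$ is not empty and dominates $\mathbf\Xi$. It is rational by Lemma \ref{rat}.

Finally, $\mathcal P$ dominates $\mathcal X_4$ and $\mathbf\Xi$ dominates $\mathcal T_4$, by (B).
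\end{proof}

\begin{remark}
To have $\mathcal T_4$ as a divisor in the universal family, one can define the latter as the space of all triples $(A,\Theta,x)$, with $x\in A$, up to isomorphisms and translations. This space is dominated by $\mathcal P^+$, so it is unirational too. The spaces used in [V] are open subsets of $\mathcal P^-$ and $\mathbf\Xi$.
\end{remark}

\end{document}
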